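\documentclass{amsart}

\usepackage{amssymb}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{question}{Question}

\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Configurations of limit cycles with few complex monomials]{Every configuration of limit cycles is realized with one hundred complex monomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Write a planar polynomial vector field as $\dot z=F(z,\bar z)$. We prove that every finite configuration of disjoint closed curves is realized, with hyperbolic limit cycles and no other periodic orbit, by an equation in which $F$ has at most $100$ monomials. We also prove that three monomials suffice to obtain arbitrarily many nested limit cycles, and four to obtain arbitrarily many small-amplitude ones.
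\end{abstract}

\maketitle

\section{Introduction and statement of the main results}

Consider a planar polynomial vector field written in the coordinate $z=x+iy$,
\begin{equation}\label{0}
	\dot z=F(z,\bar z)=\sum_{j=1}^{m}A_jz^{k_j}\bar z^{l_j},
\end{equation}
where $A_j\in\mathbb{C}$ and $k_j,l_j\in\mathbb{Z}_{\geqslant0}$. We identify the vector field with the function $F$, and we denote by $\mathcal{F}_m$ the family of all equations \eqref{0} with at most $m$ monomials, of any degree. A \emph{configuration} is a finite set of pairwise disjoint Jordan curves. Two configurations are \emph{equivalent} if some bijection between them preserves, in both directions, the relation of one curve lying inside another. A vector field \emph{realizes} a configuration if the set of all its periodic orbits is equivalent to it.

The second part of Hilbert's $16$th problem asks how the degree of a polynomial vector field restricts the number and the relative position of its limit cycles. In degree $n$ there can be at least a constant times $n^4$ of them \cite{Lun}, and a finite upper bound for each $n$ has been announced in \cite{OpenAI}. If the degree is left free, then every configuration is realizable; see Sverdlove \cite{Sve}, Schecter and Singer \cite{SchSin}, and the explicit construction of Llibre and Rodr\'iguez \cite{LliRod}. In these works the number of monomials is allowed to grow with the configuration.

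Descartes' rule and the theory of fewnomials \cite{Kho} suggest posing Hilbert's problem with the number of monomials in the place of the degree. For monomials in $x$ and $y$ this is done in \cite[Problem~8]{Gas} and \cite{GasSan2}, and we comment on that version in Section~\ref{Sec4}. For the families $\mathcal{F}_m$, the question about the number of limit cycles has been answered. \'Alvarez, Gasull and Prohens \cite{AGP} proved that an equation of $\mathcal{F}_2$ has at most one limit cycle. Gasull, Li and Torregrosa \cite{GLT} proved that there is no upper bound in $\mathcal{F}_3$; see also \cite{ACGP}. The large numbers in these examples come from a rotational symmetry of high order, which places many copies of a few limit cycles side by side. To our knowledge, the question about the relative position has remained open.

\begin{question}\label{Q1}
	Does a bound on the number of monomials of \eqref{0} always restrict the configuration of its limit cycles? In particular, does it bound the number of limit cycles in a nest?
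\end{question}

Our first main result shows that, from a fixed number of monomials on, there is no restriction at all.

\begin{theorem}\label{Main1}
	Every configuration is realized by an equation of $\mathcal{F}_{100}$ whose periodic orbits are all hyperbolic.
\end{theorem}

In the proof we perturb a Hamiltonian vector field by a rational one whose divergence concentrates at the roots of a polynomial with four terms. The mass carried by each root depends on one exponent $N$, and Kronecker's theorem lets us prescribe all the masses at once by choosing $N$. The use of Kronecker's theorem to store arbitrary data in one parameter is known from the theory of universal formulas \cite{Bos,Yar}. Time rescalings that turn a Melnikov integral into an evaluation at prescribed points appear in Gasull, Prohens and Torregrosa \cite{GPT} and in Lundberg \cite{Lun}, who also locates these points by means of a Blaschke product.

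For the second part of Question~\ref{Q1} we obtain the optimal number of monomials.

\begin{theorem}\label{Main2}
	There is $\kappa>0$ such that, for every large enough $N\in\mathbb{N}$, there are $\alpha,\varepsilon\in\mathbb{R}$ for which
	\begin{equation}\label{1}
		\dot z=e^{i\alpha}\left(iz-iz^4\bar z^2+\varepsilon z^{N+4}\bar z^2\right)
	\end{equation}
	has at least $\kappa N$ hyperbolic limit cycles surrounding the origin and no other singularity.
\end{theorem}

Together with \cite{AGP}, Theorem~\ref{Main2} implies that the number of limit cycles in a nest is bounded on $\mathcal{F}_m$ if, and only if, $m\leqslant2$.

Section~\ref{Sec2} collects the perturbation results that we need, including a criterion that accounts for all the periodic orbits of a perturbed Hamiltonian vector field. Section~\ref{Sec3} contains the proofs of Theorems~\ref{Main1} and~\ref{Main2}. In Section~\ref{Sec4} we make some remarks and treat small-amplitude limit cycles.

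\section{Perturbed Hamiltonian vector fields}\label{Sec2}

In complex notation, the divergence of a vector field $Y$ is $\dv Y=2\re(\partial Y/\partial z)$. Given a real polynomial $H$, let
	\[X_H=i\frac{\partial H}{\partial\bar z}=\frac{i}{2}\nabla H.\]
This vector field has zero divergence and has $H$ as a first integral. An \emph{oval} of $H$ is a compact connected component of a level set that contains no critical point. Every oval belongs to a continuous family of ovals $\gamma_h\subset\{H=h\}$. The \emph{Melnikov function} of $Y$ assigns to each oval, oriented counterclockwise, the flux
\begin{equation}\label{2}
	M(\gamma)=-\im\oint_\gamma Y\,d\bar z.
\end{equation}
If $Y$ is smooth on the whole plane, we also write $M(D)=\iint_D\dv Y$ for each bounded open set $D$. In this case $M(\gamma)=M(\Int\gamma)$, where $\Int\gamma$ is the region bounded by $\gamma$, and the coarea formula gives
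\begin{equation}\label{3}
	\frac{d}{dh}M(\gamma_h)=\pm\oint_{\gamma_h}\frac{\dv Y}{|\nabla H|}\,ds,
\end{equation}
with a sign that is constant along the family. We use the Poincar\'e--Pontryagin theorem in the following form.

\begin{theorem}[see \cite{CLT}]\label{T1}
	Let $\gamma_h$, $h\in[h_1,h_2]$, be a family of ovals of $H$ and let $Y$ be real analytic near their union. On an analytic transversal section parametrized by $h$, and for $|\varepsilon|$ small, the displacement map of $X_H+\varepsilon Y$ equals $\varepsilon\,d(h,\varepsilon)$, where $d$ is analytic and $d(h,0)=\pm2M(\gamma_h)$.
\end{theorem}

In particular, a simple zero of $h\mapsto M(\gamma_h)$ gives rise to exactly one periodic orbit near the corresponding oval, and this orbit is hyperbolic. When we only know that $M$ changes sign, we get hyperbolicity from the next result. The persistence is due to Duff \cite{Duff}, and a proof of the hyperbolicity is given by Gasull and Santana \cite[Proposition~1]{GasSan1}.

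\begin{theorem}[\cite{Duff,GasSan1}]\label{T2}
	Let $\gamma$ be a limit cycle of odd multiplicity of a polynomial vector field $F$. If $|\alpha|>0$ is small, then the rotated vector field $e^{i\alpha}F$ has a hyperbolic limit cycle close to $\gamma$.
\end{theorem}

Note that $F$ and $e^{i\alpha}F$ have the same monomials.

To realize a configuration we must also exclude periodic orbits near the critical levels and near infinity. The following criterion does this. It rests on standard arguments, which we include.

\begin{proposition}\label{P1}
	Let $H$ be a real polynomial that tends to $+\infty$ at infinity and has only nondegenerate critical points. Let $Y$ be a real analytic vector field on the plane such that:
	\begin{enumerate}[label=(\alph*)]
		\item $\langle\nabla H,Y\rangle>0$ outside a compact set;
		\item $\dv Y\neq0$ at the critical points of $H$;
		\item $M(D)\neq0$ for every nonempty bounded open set $D$ whose boundary lies in a critical level of $H$;
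		\item $M$ vanishes on exactly $k$ ovals, and these zeros are simple.
	\end{enumerate}
	Then, for $\varepsilon>0$ small, $X_H+\varepsilon Y$ has exactly $k$ periodic orbits. They are hyperbolic and tend to these $k$ ovals as $\varepsilon\to0$.
\end{proposition}

\begin{proof}
Theorem~\ref{T1} provides $k$ hyperbolic limit cycles. Suppose that along a sequence $\varepsilon_\ell\to0^+$ there is a further periodic orbit $\Gamma_\ell$. At a point where $H|_{\Gamma_\ell}$ is maximal we have $\langle\nabla H,Y\rangle=0$. By $(a)$, these maxima are bounded, and so all the $\Gamma_\ell$ lie in a fixed disc. Passing to a subsequence, they converge in the Hausdorff metric to a compact connected set $\Gamma$.

Suppose that $\Gamma$ meets an oval $\gamma_{h_0}$. Then $\Gamma_\ell$ crosses a section of $\gamma_{h_0}$ at a point $h_\ell\to h_0$, and $d(h_\ell,\varepsilon_\ell)=0$. Hence $\gamma_{h_0}$ is one of the ovals in $(d)$ and, by the Implicit Function Theorem, $\Gamma_\ell$ is one of the $k$ limit cycles already found. This contradiction shows that $\Gamma$ meets no regular level. Since $\Gamma$ is connected and there are finitely many critical values, $\Gamma$ lies in one critical level. In particular, it has measure zero.

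A path in $\mathbb{C}\setminus\Gamma$ is disjoint from $\Gamma_\ell$ for $\ell$ large. So, along a further subsequence, the indicator function of $\Int\Gamma_\ell$ converges pointwise on $\mathbb{C}\setminus\Gamma$ to that of a bounded set $D$, which is a union of components of $\mathbb{C}\setminus\Gamma$. The flux of $X_H+\varepsilon_\ell Y$ through $\Gamma_\ell$ is zero and thus
\begin{equation}\label{4}
	M(\Int\Gamma_\ell)=0.
\end{equation}
By dominated convergence $M(D)=0$. From $(c)$ we get $D=\emptyset$.

Since $\Gamma_\ell$ has index one, it surrounds a singularity whose Jacobian determinant is nonnegative. A limit point $\xi$ of these singularities is a nondegenerate extremum of $H$, and $\xi\in\Gamma$ because $D=\emptyset$. As $\xi$ is isolated in its level set, we conclude that $\Gamma=\{\xi\}$. But then \eqref{4} contradicts $(b)$.
\end{proof}

\section{Proof of the main theorems}\label{Sec3}

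We begin by finding every configuration among the ovals of a Hamiltonian with few terms.

\begin{lemma}\label{L1}
	Given a configuration, there are integers $1<p<q$ and $\Lambda>0$ such that some ovals of
		\[H_0=\Lambda\left(|z|^{2q}-1\right)^2+\re\left(z^p+z^q\right),\]
	each of them meeting the unit circle, form an equivalent configuration.
\end{lemma}

\begin{proof}
Let $w(t)=\cos t+\cos(\sqrt2\,t)$. By a \emph{model} of a configuration we mean the choice, for each curve $v$, of a number $h_v$ and of compact intervals $J_v\subset I_v$ such that:
\begin{enumerate}[label=(\roman*)]
	\item $w<h_v$ on $J_v$, and $w>h_v$ at both endpoints of $I_v$;
	\item $I_v\subset J_u$ if $v$ lies inside $u$;
	\item $I_v\cap I_u=\emptyset$ if $u$ and $v$ are mutually exterior.
\end{enumerate}
In case (ii), it follows from (i) that $h_v<h_u$.

We claim that every configuration has a model in $(0,\infty)$. By Dirichlet's approximation theorem there are $T_\ell\to+\infty$ such that $w(t+T_\ell)\to w(t)$ uniformly. Hence a model can be translated arbitrarily far to the right, and so the claim passes from two mutually exterior configurations to their union. By induction, it remains to add a curve surrounding a given, possibly empty, configuration. Let $J\subset(0,\infty)$ be a compact interval containing a model of the latter. Since $\sqrt2$ is irrational, we can take $h$ with $\max_Jw<h<2$. As $w(0)=2$ and $w(T_\ell)\to2$, we assign to the new curve the data $h$, $J$ and $I=[0,T_\ell]$, with $\ell$ large. A translation brings the new model into $(0,\infty)$, and the claim is proved.

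Take $p$ large and $q=\lfloor\sqrt2\,p\rfloor$. The strict inequalities in (i) persist when $\sqrt2$ is replaced by $q/p$. In the variable $\theta=t/p$ we thus have a model, contained in $(0,\pi)$, for the function
	\[\cos p\theta+\cos q\theta=H_0(e^{i\theta}).\]
Let $S_v=\{\rho e^{i\theta}\colon\rho\geqslant0,\ \theta\in I_v\}$, which is a convex sector. For $\Lambda$ large we have $H_0>h_v$ on $\partial S_v$. Indeed, near the unit circle this follows from (i), and elsewhere the first term of $H_0$ dominates. Changing the $h_v$ slightly, we may also assume that they are regular values of $H_0$.

Let $\Omega_v$ be the component of $\{H_0<h_v\}$ containing the arc $\{e^{i\theta}\colon\theta\in J_v\}$, and let the oval $\gamma_v$ be its outer boundary. Then $\gamma_v$ lies in the interior of $S_v$ and $\Omega_v\subset\Int\gamma_v\subset S_v$. So the unit circle has points on both sides of $\gamma_v$, and hence meets it. In case (iii) the sectors have disjoint interiors, and thus $\gamma_u$ and $\gamma_v$ are mutually exterior. In case (ii) the connected set $\overline{\Omega}_v$ lies in $\{H_0<h_u\}$ and meets $\Omega_u$. Therefore $\overline{\Omega}_v\subset\Omega_u$ and $\gamma_v$ lies inside $\gamma_u$.
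\end{proof}

The next lemma provides the points at which the divergence will concentrate.

\begin{lemma}\label{L2}
	For each $n\geqslant3$ there is $\lambda\in\mathbb{C}$, with $|\lambda|=1$, such that
		\[G(z)=2z^n-z^{n-1}+\lambda z-2\lambda\]
	has the following properties.
	\begin{enumerate}[label=(\alph*)]
		\item Its roots $z_1,\dots,z_n$ are simple and lie on the unit circle, and every arc of length $2\pi/(n-1)$ contains one of them.
		\item The set $\{(z_1^{2N},\dots,z_n^{2N})\colon N\in\mathbb{N}\}$ is dense in the torus $(\mathbb{S}^1)^n$.
	\end{enumerate}
\end{lemma}

\begin{proof}
The roots of $G$ are the solutions of $B(z)=\lambda$, where
	\[B(z)=z^{n-1}\frac{2z-1}{2-z}\]
is a Blaschke product of degree $n$. It restricts to an $n$-fold covering of the unit circle, with $\frac{d}{d\theta}\arg B(e^{i\theta})>n-1$. This gives $(a)$ whenever $|\lambda|=1$.

On a small disc around $\lambda=1$ the roots are holomorphic functions $z_j(\lambda)$. Suppose that $\prod_lz_l(\lambda)^{m_l}\equiv1$, with $m_l\in\mathbb{Z}$. As $\lambda\to0$, one root tends to $1/2$ and the other $n-1$ have modulus comparable to $|\lambda|^{1/(n-1)}$. The monodromy of a rational map is transitive on a regular fiber. So, given $j$, we can continue the identity analytically towards $\lambda=0$ along a path for which $z_j$ is the root that tends to $1/2$. This yields $\sum_{l\neq j}m_l=0$ for every $j$, and hence all the $m_l$ are zero.

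Consequently each nontrivial relation $\prod_lz_l(\lambda)^{m_l}=1$ holds for at most countably many $\lambda$ in the disc. Choose $\lambda$ on the unit circle for which none holds. Then $(b)$ follows from Kronecker's theorem \cite[Chapter~23]{HarWri}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main1}]
Let the given configuration have $k$ curves and set $r=k+1$. Add to it an auxiliary curve that is mutually exterior with all the others. Apply Lemma~\ref{L1} to the enlarged configuration, obtaining $H_0$ and ovals $\gamma_1,\dots,\gamma_r$. We number them so that $\gamma_r$ is the auxiliary one and so that $j<i$ whenever $\gamma_j$ lies inside $\gamma_i$.

\smallskip
\noindent\emph{Step 1: the Hamiltonian.} Take $G$ from Lemma~\ref{L2}, with $n$ large, and number its roots so that $z_i$ is close to $\gamma_i$ for $i\leqslant r$. Let
	\[H=H_0+\re(cz),\]
with $c\in\mathbb{C}\setminus\{0\}$ small. Then $z_1,\dots,z_r$ lie on ovals $\delta_1,\dots,\delta_r$ of $H$ that are nested in the same way as $\gamma_1,\dots,\gamma_r$. Moreover, the origin is not a critical point of $H$.

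We choose $c$ so that the critical points of $H$ are nondegenerate and the numbers $H(z_1),\dots,H(z_n)$ are distinct regular values. To see that this is possible, note that $\nabla H_0$ is a proper map. By Sard's theorem, nondegeneracy holds on an open and dense set of values of $c$, where the critical points are locally given by finitely many analytic functions $\xi(c)$. The differential of $H(\xi(c))-H(z_j)$ with respect to $c$ is $\re\big((\xi(c)-z_j)\,dc\big)$, which vanishes for at most one $c$. So the zero set of this difference is nowhere dense. Finally, each equality $H(z_j)=H(z_l)$, $j\neq l$, excludes only a line of values of $c$.

Fix $h_*$, larger than all the critical values, such that $\{H=h\}$ is a single oval surrounding the disc $\{|z|\leqslant2\}$ for every $h\geqslant h_*$. Let $\Delta=\{H<h_*\}$.

\smallskip
\noindent\emph{Step 2: the perturbation.} For $N\in\mathbb{N}$ and $\beta,\eta>0$, let
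	\[Y=\beta z^{N+1}\bar z^N+\frac{\bar z^{2N}G(z)}{|G(z)|^2+\eta^2}.\]
A direct computation gives $\dv Y=b+\psi_\eta$, where
	\[b=2\beta(N+1)|z|^{2N},\qquad\psi_\eta=\frac{\eta^2\varphi}{(|G|^2+\eta^2)^2},\qquad\varphi=2\re\left(\bar z^{2N}G'(z)\right).\]
Set $a_j=\pi\varphi(z_j)/|G'(z_j)|^2$. We require that:
\begin{enumerate}[label=(\roman*)]
	\item $a_j>0$ for $j\geqslant r$;
	\item $|a_i|>\sum_{j<i}|a_j|+\sum_{j>r}a_j$ for $i\leqslant r$;
	\item for $i\leqslant k$, we have $a_i<0$ if $\delta_i$ surrounds no $\delta_j$, and otherwise $a_ia_j<0$ for the largest $j$ such that $\delta_j$ lies inside $\delta_i$.
\end{enumerate}
These conditions define an open cone in $\mathbb{R}^n$. It is nonempty, since we can choose first $a_{r+1},\dots,a_n$ and then $a_1,\dots,a_r$ in this order. By Lemma~\ref{L2}$(b)$, as $N$ varies, the vectors $(a_1,\dots,a_n)$ are dense in a neighborhood of the origin. So we can fix $N$ for which (i)--(iii) hold. We then fix $\beta>0$ so small that
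\begin{equation}\label{5}
	|a_i|>\iint_\Delta b+\sum_{j<i}|a_j|+\sum_{j>r}a_j,\qquad i\leqslant r.
\end{equation}

Take closed discs $U_j\subset\Delta$ centered at $z_j$, so small that $\varphi$ has the sign of $a_j$ on $U_j$ and that the intervals $H(U_j)$ are pairwise disjoint and contain no critical value. With constants independent of $\eta$, we have
\begin{equation}\label{6}
	|\psi_\eta|\asymp\frac{\eta^2}{(|z-z_j|^2+\eta^2)^2}\ \text{ on }U_j,\qquad|\psi_\eta|\leqslant C\eta^2|z|^{2N}\ \text{ outside }\bigcup_jU_j.
\end{equation}
The second estimate holds because $|G'|/|G|^4$ is bounded outside the discs. The substitution $z=z_j+\eta u$ and dominated convergence give
\begin{equation}\label{7}
	\lim_{\eta\to0}\iint_{U_j}\psi_\eta=a_j.
\end{equation}
From \eqref{6} and (i) we also get that, for $\eta$ small,
\begin{equation}\label{8}
	\dv Y>0\quad\text{outside }\{0\}\cup U_1\cup\dots\cup U_k.
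\end{equation}

We now check the hypotheses of Proposition~\ref{P1} for $\eta$ small. Hypothesis $(a)$ holds because both $\nabla H$ and $Y$ are asymptotic at infinity to positive multiples of $z$. Hypothesis $(b)$ follows from \eqref{8}.

\smallskip
\noindent\emph{Step 3: where $M$ does not vanish.} Let $D\subset\Delta$ be a nonempty open set whose boundary is disjoint from $U_1,\dots,U_r$. Each of these discs is either contained in $D$ or disjoint from it. If none is contained in $D$, then $M(D)>0$ by \eqref{8}. Otherwise, let $i\leqslant r$ be the largest index with $U_i\subset D$. Then
	\[\left|M(D)-\iint_{U_i}\psi_\eta\right|\leqslant\iint_\Delta b+\iint_{\Delta\setminus(U_i\cup\dots\cup U_r)}|\psi_\eta|.\]
By \eqref{6} and \eqref{7}, as $\eta\to0$ this bound tends to the right-hand side of \eqref{5}. So, for all $\eta$ below a threshold that does not depend on $D$, the number $M(D)$ is nonzero and has the sign of $a_i$.

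This proves hypothesis $(c)$. It also shows that $M$ does not vanish on any oval contained in $\Delta$ and disjoint from $U_1,\dots,U_r$. Taking $D=\Delta$ we get $M(\Delta)>0$, because $a_r>0$. Hence, by \eqref{8}, $M$ is positive on all the ovals outside $\Delta$.

\smallskip
\noindent\emph{Step 4: the zeros of $M$.} It remains to consider the ovals that meet some $U_i$, $i\leqslant r$. They form a family $\delta_{i,h}$, $h\in H(U_i)$, which contains $\delta_i$ and sweeps a closed annulus containing $U_i$. These $r$ annuli are pairwise disjoint. For $j\neq i$, the ovals $\delta_{i,h}$ do not meet $U_j$, and they surround it if, and only if, $\delta_i$ surrounds $z_j$. In particular $\Int\delta_{r,h}$ is disjoint from $U_1,\dots,U_k$, and so $M(\delta_{r,h})>0$ by \eqref{8}.

Now let $i\leqslant k$. By \eqref{6} and \eqref{7}, as $\eta\to0$ we have, uniformly in $h\in H(U_i)$,
	\[M(\delta_{i,h})=E(h)+K_\eta(h)+o(1),\]
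where
	\[E(h)=\iint_{\Int\delta_{i,h}}b+\sum_{z_j\in\Int\delta_i}a_j,\qquad K_\eta(h)=\iint_{U_i\cap\Int\delta_{i,h}}\psi_\eta.\]
Every index in the sum satisfies $j<i$ or $j>r$. It then follows from (i), (iii) and \eqref{5} that $E(h)$ has the sign of $-a_i$, while $E(h)+a_i$ has the sign of $a_i$. By compactness, both are bounded away from zero. At one endpoint of $H(U_i)$ we have $K_\eta=0$, and at the other $K_\eta=a_i+o(1)$. Therefore $M(\delta_{i,h})$ changes sign on $H(U_i)$.

By \eqref{6}, the integral of $|\psi_\eta|$ over $\{z\in U_i\colon|z-z_i|>R\eta\}$ is $O(R^{-2})$. If $\delta_{i,h}$ misses the disc $\{|z-z_i|\leqslant R\eta\}$, then $K_\eta(h)$ is within $O(R^{-2})+o(1)$ of either $0$ or $a_i$. Hence we can fix $R$ such that, for $\eta$ small, every $\delta_{i,h}$ on which $M$ vanishes meets this disc.

Such an oval contains an arc of length $\eta$ within distance $(R+1)\eta$ of $z_i$. By \eqref{6}, the integral of $\psi_\eta/|\nabla H|$ over this arc has the sign of $a_i$ and modulus at least a positive constant times $1/\eta$. The integral over the rest of $\delta_{i,h}\cap U_i$ has the same sign. The remaining contributions to \eqref{3}, those of $b$ and of $\psi_\eta$ outside $U_i$, are bounded. Thus, for $\eta$ small, the derivative of $M(\delta_{i,h})$ is nonzero and has the same sign at all the zeros. It follows that there is exactly one zero and that it is simple. This proves hypothesis $(d)$.

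\smallskip
\noindent\emph{Step 5: conclusion.} By Proposition~\ref{P1}, for $\varepsilon>0$ small $X_H+\varepsilon Y$ has exactly $k$ periodic orbits, all hyperbolic. The $i$th one is isotopic to $\delta_i$ within its annulus, and so the given configuration is realized. Multiplication by the positive function $|G|^2+\eta^2$ preserves the orbits and their return maps, and it gives the polynomial equation
	\[\dot z=\left(|G|^2+\eta^2\right)\left(i\frac{\partial H}{\partial\bar z}+\varepsilon\beta z^{N+1}\bar z^N\right)+\varepsilon\bar z^{2N}G.\]
Here $G$ has $4$ monomials, $|G|^2+\eta^2$ has $16$, and
	\[\frac{\partial H}{\partial\bar z}=2q\Lambda\left(z^{2q}\bar z^{2q-1}-z^q\bar z^{q-1}\right)+\frac12\left(p\bar z^{p-1}+q\bar z^{q-1}+\bar c\right)\]
has $5$. The total is at most $16\cdot6+4=100$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main2}]
Take first $\alpha=0$. After dividing \eqref{1} by $|z|^4$, setting $\zeta=1/z$ and reversing time, we obtain
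	\[\dot\zeta=i\left(\zeta^3\bar\zeta^2-1\right)+\varepsilon\zeta^{-N}=X_H+\varepsilon\zeta^{-N},\qquad H=\frac13|\zeta|^6-\zeta-\bar\zeta.\]
For $h$ large, $\gamma_h=\{H=h\}$ is an oval around the origin, on which $|\zeta|\sim(3h)^{1/3}$. Along it, $S=\bar\zeta$ is a root of
	\[P(\zeta,S)=\frac13\zeta^3S^3-S-\zeta-h.\]
This cubic has a multiple root only when $\zeta^3S^2=1$ and $S=-3(\zeta+h)/2$, that is, when
\begin{equation}\label{9}
	9\zeta^3(\zeta+h)^2=4.
\end{equation}
By Rouch\'e's theorem, three solutions of \eqref{9} lie in the open unit disc. The substitution $\zeta=-h+h^{-3/2}u$ shows that the other two are $\omega$ and $\bar\omega$, where $\omega$ is analytic in $h$ and
\begin{equation}\label{10}
	\omega(h)=-h+\left(\frac{2i}{3}+o(1)\right)h^{-3/2},\qquad h\to\infty.
\end{equation}
The roots of $P$ are simple over the annulus $1<|\zeta|<|\omega|$, whose fundamental group is generated by $\gamma_h$. Hence the function $\bar\zeta$ on $\gamma_h$ extends to a holomorphic root
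	\[S(\zeta)=\sum_{j\in\mathbb{Z}}s_j(h)\zeta^j\]
on this annulus. Since $\gamma_h$ is symmetric with respect to the real axis, the $s_j(h)$ are real. From \eqref{2} we get
	\[M(\gamma_h)=-\im\oint_{\gamma_h}\zeta^{-N}S'(\zeta)\,d\zeta=-2\pi Ns_N(h).\]

We claim that $S$ is singular at $\omega$. Otherwise, by symmetry, it would also be regular at $\bar\omega$, and so it would extend holomorphically to $|\zeta|>1$. This is impossible, because all the roots of $P$ have modulus comparable to $|\zeta|^{-2/3}$ at infinity.

Therefore $S$ tends to the double root as $\zeta\to\omega$. At that point we have $\partial^2P/\partial S^2=2\zeta^3S\neq0$ and $\partial P/\partial\zeta=S/\zeta-1\neq0$. So near $\omega$ there is a convergent expansion
	\[S(\zeta)=\sum_{j\geqslant0}c_j(h)\left(1-\zeta/\omega\right)^{j/2},\qquad c_1(h)\neq0,\]
which depends analytically on $h$, and there is a conjugate one near $\bar\omega$. We now apply Darboux's method. Subtract from $S$ the terms with $j=1$ and $j=3$ of both expansions. The remainder is holomorphic on the annulus, continuous up to the circle $|\zeta|=|\omega|$, and of class $C^2$ on this circle. Hence its $N$th Laurent coefficient is $O(N^{-2}|\omega|^{-N})$. Using the binomial series for the subtracted terms, we obtain
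\begin{equation}\label{11}
	s_N(h)=-\frac{|\omega|^{-N}}{\sqrt\pi\,N^{3/2}}\left(\re\left(c_1(h)e^{-iN\arg\omega(h)}\right)+O(N^{-1/2})\right),
\end{equation}
uniformly on compact intervals of large values of $h$.

By \eqref{10}, $\arg\omega(h)$ tends to $\pi$ and is different from $\pi$. So we can fix large $h_1<h_2$ with $\arg\omega(h_1)\neq\arg\omega(h_2)$. On $[h_1,h_2]$ the argument of $c_1e^{-iN\arg\omega}$ changes by at least a positive constant times $N$. It follows from \eqref{11} that there is $\kappa>0$ such that $M(\gamma_h)$ changes sign at least $\kappa N$ times on $[h_1,h_2]$, for every large $N$.

By Theorem~\ref{T1}, the displacement map has at least as many changes of sign for $\varepsilon>0$ small. Since it is analytic, there are at least $\kappa N$ limit cycles of odd multiplicity. By Theorem~\ref{T2}, a small $\alpha\neq0$ makes them hyperbolic. In the coordinate $z$ they surround the origin and lie in the disc $|z|<1/2$, where \eqref{1} has no other singularity.
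\end{proof}

\section{Final remarks and a local result}\label{Sec4}

We have not tried to optimize the constant in Theorem~\ref{Main1}. By \cite{AGP}, the least $m$ for which $\mathcal{F}_m$ realizes every configuration satisfies $3\leqslant m\leqslant100$, and we do not know its value.

Theorem~\ref{Main1} has no analogue for monomials in $x$ and $y$. Indeed, adding a small generic constant to a vector field keeps any finite set of hyperbolic limit cycles and makes all the singularities nondegenerate. Since each limit cycle surrounds a singularity, Khovanskii's theorem \cite{Kho} bounds the number of mutually exterior hyperbolic limit cycles in terms of the number of real monomials. Our results do not decide whether the total number of limit cycles is bounded in those terms.

Finally, one could expect the number of monomials of \eqref{0} to bound at least the number of limit cycles that bifurcate from a nondegenerate center. This fails already in $\mathcal{F}_4$, for the linear center $\dot z=iz$.

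\begin{proposition}\label{Main3}
	Let $k\in\mathbb{N}$. If $\mu>0$ is small and $\varepsilon>0$ is small with respect to $\mu$, then
		\[\dot z=iz-3i\mu\bar z^2+6i\mu\bar z^5+\varepsilon z^{6k+1}\]
	has $k$ hyperbolic limit cycles around the origin, at distance $O(\sqrt\mu)$ from it.
\end{proposition}

\begin{proof}
Let $f_t(w)=tw^3-t^2w^6$, $z=\sqrt\mu\,w$ and $\tau=\mu^{3/2}$. The equation becomes
	\[\dot w=X_H+\varepsilon\mu^{3k}w^{6k+1},\qquad H=w\bar w-f_\tau(w)-f_\tau(\bar w).\]
Let $h$ range over a compact interval of $(0,\infty)$, and $v$ over a fixed compact annulus whose interior contains the circles $|v|=\sqrt h$. For $s,t\in\mathbb{C}$ small, let $W(v)$ be the solution close to $h/v$ of
	\[Wv-f_s(W)-f_t(v)=h,\]
and consider the analytic function
	\[I(h,s,t)=\frac{1}{2\pi i}\oint_{|v|=\sqrt h}W(v)^{6k+1}\,dv.\]
When $s=t=\tau$, we have $w=W(\bar w)$ on the oval $\gamma_h$ close to $|w|=\sqrt h$. Hence \eqref{2} gives $M(\gamma_h)=2\pi\re I(h,\tau,\tau)$.

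For $|\sigma|=1$, the equation defining $W$ is invariant under
	\[(W,v,s,t)\mapsto(\sigma W,\sigma^{-1}v,\sigma^{-3}s,\sigma^3t).\]
Thus $I(h,\sigma^{-3}s,\sigma^3t)=\sigma^{6k}I(h,s,t)$, and so the Taylor series of $I$ in $(s,t)$ contains only the monomials $s^jt^{j+2k}$. For $s=0$ we have $W=(h+f_t(v))/v$. Therefore
	\[M(\gamma_h)=2\pi\tau^{2k}\left(L(h)+O(\tau^2)\right)\]
in the $C^1$ topology, where $L(h)$ is the coefficient of $x^{2k}$ in $(h+x-x^2)^{6k+1}$. Completing the square, we get
	\[L(h)=\frac{\rho^{10k+2}}{(2k)!}\,Q^{(2k)}\!\left(-\frac{1}{2\rho}\right),\qquad Q(y)=(1-y^2)^{6k+1},\qquad\rho=\sqrt{h+\tfrac14}.\]
The even polynomial $Q^{(2k)}$ has degree $10k+2$ and zeros of multiplicity $4k+1$ at $\pm1$. By Rolle's theorem it has $2k$ distinct zeros in $(-1,1)$, which must then be simple. Hence exactly $k$ of them lie in $(-1,0)$, and $L$ has $k$ simple positive zeros. Taking the interval of values of $h$ with these zeros in its interior, the result follows from Theorem~\ref{T1}.
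\end{proof}

\end{document}
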